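\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}

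\begin{document}

\title{Kernels, Correspondences and the Complete Pick Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barik, Muhly and Solel proved that the Szeg\"o kernel on the matricial unit disc of a $W^*$-correspondence is a complete Pick kernel. We go beyond their theorem in three ways. First, we show that a normalized completely positive matricial kernel $K$ on the disc, or on a homogeneous subvariety, is a complete Pick kernel if and only if $\id-K^{-1}$ is completely positive, and if and only if $K$ is a pullback of the Szeg\"o kernel of some correspondence. This is a noncommutative McCullough--Quiggin--Agler--McCarthy theorem. Second, we show that on an arbitrary matricial family containing the origin the normalized pullbacks are characterized by tangential interpolation, but not by the complete Pick property: the classical theorem fails on an algebraic subvariety of the row ball in three variables. Third, we extend bounded matricial functions, without increase of norm, from any similarity invariant subfamily of a weighted disc.
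\end{abstract}

\maketitle

\section{Introduction}

The theorem of McCullough \cite{McC} and Quiggin \cite{Q}, in the form given to it by Agler and McCarthy \cite{AM}, says that a normalized kernel $k$ has the complete Pick property exactly when $1-1/k$ is positive, that is, exactly when $k$ is a pullback of the Drury--Arveson kernel. One half of this statement has been carried over to noncommutative function theory many times. Interpolation on the row ball goes back to Arias and Popescu \cite{AP} and Davidson and Pitts \cite{DP}. Muhly and Solel \cite[Theorem 5.3]{MS04} treated the Hardy algebra of a $W^*$-correspondence, and Good \cite{G} added weights. Ball, Marx and Vinnikov \cite{BMV2} introduced noncommutative complete Pick kernels and showed that the kernels of Szeg\"o form are among them; see also \cite[Theorem 4.7]{SSS} and \cite{BP}. Most recently, Barik, Muhly and Solel \cite[Theorem 7.7]{BMS} proved the complete Pick property for the matricial Szeg\"o kernel of any $W^*$-correspondence.

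Each of these results starts from a kernel of a prescribed form and derives an interpolation theorem. The other half of the classical theorem starts from interpolation and derives the form of the kernel. We know of no noncommutative version of that half, even on the row ball. Our purpose is to prove one, in the generality of \cite{BMS}, and to show that it needs a hypothesis that is automatic in the commutative theory.

To indicate what is involved, let $E$ be a $W^*$-correspondence over a $W^*$-algebra $M$. A matricial kernel assigns to points $\fz$ and $\fw$, lying over representations $\sigma$ and $\tau$ of $M$, a linear map $K(\fz,\fw)$ on the intertwiner space $\cI(\tau,\sigma)$. Composition of these maps takes the place of the Schur product, so the analogue of $1-1/k$ is $\id-K^{-1}$. Our main result, Theorem \ref{thm:main}, says that for a normalized completely positive kernel $K$, three things are equivalent: tangential interpolation is governed by the Pick kernel; $K$ is invertible and $\id-K^{-1}$ is completely positive; $K$ is a pullback of the Szeg\"o kernel of a correspondence $F$ over $M$. It also says that the ordinary complete Pick property is equivalent to these whenever $K$ is determined by its values at upper triangular points. That proviso holds for \emph{every} normalized kernel on the matricial disc and on its homogeneous subvarieties, with no regularity assumption. It also holds for locally bounded kernels on noncommutative domains in the sense of \cite{KVV} that contain the origin. Theorem 7.7 of \cite{BMS} is the case $F=E$ of the easy direction.

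The classical proofs of necessity, such as the short one by Knese \cite{Kn}, adjoin one scalar point at a time, and an irreducible matrix point cannot be reached in that way. We too argue by induction, but along flags of invariant subspaces, and we then pass to the remaining points by an identity principle. The induction is also akin to the induction on Taylor coefficients used for diagonal commutative kernels by McCullough and Tsikalas \cite{MTs}. In the commutative setting, the fact that tangential (Leech type) interpolation forces the complete Pick form is found in \cite{MT}; see also \cite{LMT}. Here there is the further task of proving that $K(\fz,\fw)$ is invertible on an infinite dimensional space.

Sections \ref{sec:setting} and \ref{sec:kolm} fix the notation and give the form of Kolmogorov's decomposition that we need. Section \ref{sec:pullback} studies pullbacks, and Section \ref{sec:main} contains the main theorem. In Section \ref{sec:weights} we decide which of the weighted kernels of \cite[Section 6]{BMS} are complete Pick kernels. Section \ref{sec:example} exhibits a complete Pick kernel on an algebraic variety that is not a pullback. Thus the proviso above cannot be removed; we do not classify the complete Pick kernels for which it fails. Section \ref{sec:app} strengthens the results of \cite[Section 8]{BMS} on subvarieties.

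\section{The setting}\label{sec:setting}

\subsection{Points and matricial families}
We keep the notation of \cite{BMS}. Thus $M$ has separable predual, $\widehat M$ is the collection of its unital normal representations on separable Hilbert spaces, and
\[
\cI(\sigma,\tau)=\{C\in B(H_\sigma,H_\tau): C\sigma(a)=\tau(a)C,\ a\in M\}.
\]
Auxiliary Hilbert spaces, written in script letters, are arbitrary. Inner products are linear in the second variable.

Fix a faithful $\rho\in\widehat M$. For each $\sigma\in\widehat M$ there are $V_k\in\cI(\sigma,\rho)$ with
\begin{equation}\label{eq:Vk}
\sum_{k=1}^\infty V_k^*V_k=I_{H_\sigma}
\end{equation}
(see \cite[Lemma 2.1]{BMS}). Hence the operators $I\otimes A$, $A\in\cI(\sigma,\rho)$, separate the vectors of $\cX\otimes H_\sigma$. Also, each $P\in\cI(\tau,\sigma)$ is the ultraweak sum of the products $V_k^*(V_kP)$.

For $W\in B(\cY',\cY)\wot M$ put $W_\sigma=(\id\otimes\sigma)(W)$. Then $(I\otimes P)W_\tau=W_\sigma(I\otimes P)$ for $P\in\cI(\tau,\sigma)$. The operators $W_\rho$ are exactly those that intertwine the operators $I\otimes D$, $D\in\rho(M)'$.

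A \emph{point} over $\sigma$ is an element $\fz\in\cI(\sigma^E\circ\varphi,\sigma)\subseteq B(E\otimes_\sigma H_\sigma,H_\sigma)$, where $\varphi$ is the left action on $E$. We write $\sigma_\fz=\sigma$, $H_\fz=H_\sigma$ and $W_\fz=W_\sigma$, and $0_\sigma$ denotes the zero point. The tensorial powers of $\fz$ are $\fz^{(n)}=\fz(I_E\otimes\fz)\cdots(I_{E^{\otimes(n-1)}}\otimes\fz)$. An operator $C\in\cI(\sigma_\fz,\sigma_\fw)$ \emph{intertwines $\fz$ with $\fw$} if $C\fz=\fw(I_E\otimes C)$.

A \emph{matricial family} $\cU=\{\cU(\sigma)\}$ is a set of points that is closed under finite direct sums. An example is the disc $\bD=\{\fz:\|\fz\|<1\}$. We say that $\cU$ \emph{contains the origin} if $0_\sigma\in\cU$ whenever $\cU(\sigma)\ne\emptyset$, and $\cU(\rho)\neq\emptyset$ for some faithful $\rho$, which we then take as our fixed representation. When $M=\bC$ and $E=\bC^d$, points are $d$-tuples of operators, and the families consisting of tuples of matrices are the nc sets of \cite{BMV1,KVV}.

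A function $f$ with $f(\fz)\in B(\cY'\otimes H_\fz,\cY\otimes H_\fz)$ is \emph{matricial} if $(I\otimes C)f(\fz)=f(\fw)(I\otimes C)$ whenever $C$ intertwines $\fz$ with $\fw$.

\subsection{Kernels}
Let $\Omega$ be a set of points, and let a Hilbert space $\cK_\fz$ be given for each $\fz\in\Omega$. Unless we say otherwise, $\cK_\fz=H_\fz$. A \emph{kernel} on $\Omega$ is a family of ultraweakly continuous linear maps
\[
L(\fz,\fw):\cI(\sigma_\fw,\sigma_\fz)\to B(\cK_\fw,\cK_\fz).
\]
It is \emph{completely positive} (cp) if $[L(\fz_i,\fz_j)(P_{ij})]\ge0$ for all $\fz_1,\dots,\fz_n\in\Omega$, not necessarily distinct, and all positive $[P_{ij}]\in(\bigoplus_i\sigma_{\fz_i})(M)'$. We write $L'\le L$ if $L-L'$ is cp.

A kernel with $\cK_\fz=\cY\otimes H_\fz$ is \emph{matricial} if
\[
(I\otimes C)L(\fz,\fw)(P)(I\otimes D^*)=L(\fz',\fw')(CPD^*)
\]
whenever $C$ intertwines $\fz$ with $\fz'$ and $D$ intertwines $\fw$ with $\fw'$. Such a kernel acts entrywise at direct sums. So on a matricial family it is cp as soon as every $L(\fz,\fz)$ is a positive map, which is the definition used in \cite{BMS}.

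A kernel $K$ \emph{preserves intertwiner spaces} if $K(\fz,\fw)$ maps $\cI(\sigma_\fw,\sigma_\fz)$ into itself. In that case $LK$ denotes the kernel $L(\fz,\fw)\circ K(\fz,\fw)$. It is cp if both factors are, and matricial if both factors are. The identity for this product is the kernel $\id(\fz,\fw)(P)=P$.

If $f(\fz)\in B(\cX\otimes H_\fz,\cK_\fz)$, we put
\[
[f](\fz,\fw)(P)=f(\fz)(I_\cX\otimes P)f(\fw)^*.
\]
This is a cp kernel, and it vanishes at $(\fz,\fz)$ only if $f(\fz)=0$. The formula makes sense for all $P\in B(H_\fw,H_\fz)$, so $[f]K$ is defined whether or not $K$ preserves intertwiner spaces.

\subsection{Multipliers and interpolation}
Let $K$ be a cp matricial kernel on a matricial family $\cU$. A matricial function $S$ on $\cU$, with $S(\fz)\in B(\cY'\otimes H_\fz,\cY\otimes H_\fz)$, is a \emph{contractive multiplier} if $[S]K\le[I_\cY]K$. Here $I_\cY$ is the function $\fz\mapsto I_{\cY\otimes H_\fz}$. This is the kernel form of the condition $\|M_S\|\le1$; see \cite[Proposition 3.9]{BMS}.

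\begin{definition}\label{def:pick}
(1) $K$ has the \emph{tangential Pick property} if the following holds. Let $\Omega\subseteq\cU$, and let $a(\fz)\in B(\cY\otimes H_\fz,\cK_\fz)$ and $c(\fz)\in B(\cY'\otimes H_\fz,\cK_\fz)$, $\fz\in\Omega$, satisfy $[c]K\le[a]K$ on $\Omega$. Then there is a contractive multiplier $S$ on $\cU$ with $aS=c$ on $\Omega$.

(2) $K$ is a \emph{complete Pick kernel} if the same holds in the special case where $\cY=\cY'$ is finite dimensional, $a=I_\cY$, $\Omega$ is finite, and $c$ is the restriction of a matricial function on $\cU$.
\end{definition}

The definition in \cite[Section 7]{BMS} and \cite{SSS} allows any $\Omega$, and asks only that $c$ extend matricially to the full envelope of $\Omega$. It therefore lies between (1) and (2). Our positive results and our counterexample all apply to it.

\begin{definition}
If $\cU$ contains the origin, $K$ is \emph{normalized} if $K(\fz,0_\tau)(P)=P$ for all $\fz,0_\tau\in\cU$ and all $P\in\cI(\tau,\sigma_\fz)$.
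\end{definition}

\begin{remark}\label{rem:normalize}
As in the classical theory, this is a matter of rescaling. Put $\delta(\fz)=K(\fz,0_{\sigma_\fz})(I)$. Every intertwiner intertwines the zero points, so $K(\fz,0_\tau)(P)=\delta(\fz)P$, the function $\delta$ is matricial, and $\delta(0_\tau)=\tau(m)$ for one positive $m\in M$. If every $\delta(\fz)$ is invertible and $g(\fz)=\sigma_\fz(m)^{1/2}\delta(\fz)^{-1}$, then $[g]K$ is normalized. Its contractive multipliers are the functions $(I\otimes g)S(I\otimes g^{-1})$ with $S$ a contractive multiplier of $K$. So neither Pick property is affected.
\end{remark}

\section{The correspondence of a kernel}\label{sec:kolm}

The decomposition in \cite[Theorem 3.1]{BMS}, which extends \cite[Theorem 3.1]{BMV1}, uses a $\rho(M)'$--$B(H_\rho)$ correspondence. To map points to points we need a correspondence over $M$ itself. The following variant provides one. Its proof is the usual GNS construction, combined with the way Rieffel \cite{R} passes from normal functors to modules.

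\begin{theorem}\label{thm:kolm}
Let $L$ be a cp kernel on a set of points $\Omega$.
\begin{enumerate}
\item There are a Hilbert space $\cX$ and operators $h(\fz)\in B(\cX\otimes H_\fz,\cK_\fz)$ with $L=[h]$.
\item If $\cK_\fz=H_\fz$ and $L$ is matricial, then $h$ may be taken to be matricial.
\item If, in addition, $L$ preserves intertwiner spaces, then there are a $W^*$-correspondence $F$ over $M$ and points $b(\fz)\in\cI(\sigma_\fz^F\circ\varphi_F,\sigma_\fz)$ such that
\[
L(\fz,\fw)(P)=b(\fz)(I_F\otimes P)b(\fw)^*.
\]
The map $b$ is matricial: an operator that intertwines $\fz$ with $\fw$ also intertwines $b(\fz)$ with $b(\fw)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) On the span of the symbols $(\fz,A,y)$, with $A\in\cI(\sigma_\fz,\rho)$ and $y\in\cK_\fz$, put
\[
\langle(\fz,A,y),(\fw,A',y')\rangle=\langle y,L(\fz,\fw)(A^*A')y'\rangle .
\]
This form is positive semidefinite. Let $\cN$ be the Hausdorff completion. For $D\in\rho(M)'$ we have $[A_i^*D^*DA_j]\le\|D\|^2[A_i^*A_j]$, so $\pi(D)(\fz,A,y)=(\fz,DA,y)$ defines a unital representation of $\rho(M)'$ on $\cN$. It is normal because $L$ is ultraweakly continuous. A normal representation of a von Neumann algebra is contained in a multiple of the identity representation \cite[I.4]{Dix}. So there is an isometry $V:\cN\to\cX\otimes H_\rho$ with $V\pi(D)=(I\otimes D)V$.

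Put $\gamma_\fz(A)y=V(\fz,A,y)$. Then
\[
\gamma_\fz(DA)=(I\otimes D)\gamma_\fz(A),\qquad \gamma_\fz(A)^*\gamma_\fw(A')=L(\fz,\fw)(A^*A').
\]
With $V_k$ as in \eqref{eq:Vk}, the column $(\gamma_\fz(V_k))_k$ and the row $(V_k^*)_k$ are bounded. So we may define $h(\fz)^*=\sum_k(I\otimes V_k^*)\gamma_\fz(V_k)$. By the continuity of $L$,
\begin{equation}\label{eq:gamma}
(I\otimes A)h(\fz)^*=\sum_k\gamma_\fz(AV_k^*V_k)=\gamma_\fz(A).
\end{equation}
Hence $L(\fz,\fw)$ and $[h](\fz,\fw)$ agree on the products $A^*A'$, and therefore everywhere.

(2) Suppose $C$ intertwines $\fz$ with $\fw$. Taking inner products with generators shows that $(\fz,A,C^*y)=(\fw,AC^*,y)$ in $\cN$. By \eqref{eq:gamma}, $(I\otimes A)h(\fz)^*C^*=(I\otimes AC^*)h(\fw)^*$ for all $A$. Thus $Ch(\fz)=h(\fw)(I\otimes C)$.

(3) For a unitary $u\in M$, the map $(\fz,A,y)\mapsto(\fz,A,\sigma_\fz(u)y)$ preserves inner products. Since the unitaries span $M$, the same formula defines a normal unital representation $\lambda$ of $M$ on $\cN$, and $\lambda$ commutes with $\pi$. So $V\lambda(a)V^*=\varphi_F(a)_\rho$ for a normal $*$-homomorphism $\varphi_F:M\to B(\cX)\wot M$.

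Put $q=\varphi_F(1)$ and $F=q(B(\bC,\cX)\wot M)$, with inner product $\xi^*\eta$ and left action $\varphi_F$. The map $\xi\otimes y\mapsto\xi_\sigma y$ identifies $F\otimes_\sigma H_\sigma$ with $q_\sigma(\cX\otimes H_\sigma)$. It identifies $\sigma^F\circ\varphi_F(a)$ with $\varphi_F(a)_\sigma$, and $I_F\otimes P$ with a restriction of $I_\cX\otimes P$. By \eqref{eq:gamma},
\[
(I\otimes A)\varphi_F(a)_\fz h(\fz)^*=\varphi_F(a)_\rho\gamma_\fz(A)=\gamma_\fz(A)\sigma_\fz(a)=(I\otimes A)h(\fz)^*\sigma_\fz(a).
\]
Thus $\sigma_\fz(a)h(\fz)=h(\fz)\varphi_F(a)_\fz$, and in particular $h(\fz)=h(\fz)q_\fz$. Let $b(\fz)$ be the restriction of $h(\fz)$ to the range of $q_\fz$.
\end{proof}

We also need a version of Douglas's factorization lemma.

\begin{lemma}\label{lem:douglas}
Let $a(\fz)\in B(\cY\otimes H_\fz,\cK_\fz)$ and $c(\fz)\in B(\cY'\otimes H_\fz,\cK_\fz)$ satisfy $[c]\le[a]$ on $\Omega$. Then there is a contraction $W\in B(\cY',\cY)\wot M$ with $c(\fz)=a(\fz)W_\fz$ for all $\fz\in\Omega$.
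\end{lemma}

\begin{proof}
The hypothesis shows that the map
\[
\sum_i(I\otimes A_i)a(\fz_i)^*y_i\longmapsto\sum_i(I\otimes A_i)c(\fz_i)^*y_i,\qquad A_i\in\cI(\sigma_{\fz_i},\rho),
\]
is well defined and contractive. The closure of its domain reduces $I\otimes\rho(M)'$. Extend the map by zero on the orthogonal complement. The result intertwines the operators $I\otimes D$, $D\in\rho(M)'$, so it has the form $W_\rho^*$. Then $(I\otimes A)W_\fz^*a(\fz)^*=(I\otimes A)c(\fz)^*$ for all $A\in\cI(\sigma_\fz,\rho)$.
\end{proof}

\section{Pullbacks of the matricial Szeg\"o kernel}\label{sec:pullback}

Let $F$ be a $W^*$-correspondence over $M$. Write $\widetilde\bD(F)$ for the family of points $\fz$ of $F$ with $\lim_n\|\fz^{(n)}\|^{1/n}<1$. It contains the disc of $F$, and on it the Szeg\"o series
\[
\bK_F(\fz,\fw)(P)=\sum_{n=0}^\infty\fz^{(n)}(I_{F^{\otimes n}}\otimes P)\fw^{(n)*}
\]
converges in norm.

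\begin{definition}
A kernel $K$ on a matricial family $\cU$ is a \emph{Szeg\"o pullback} if there are a $W^*$-correspondence $F$ over $M$ and a matricial map $b:\cU\to\widetilde\bD(F)$, with $b(\fz)$ lying over $\sigma_\fz$, such that $K(\fz,\fw)=\bK_F(b(\fz),b(\fw))$.
\end{definition}

In that case $B(\fz,\fw)(P)=b(\fz)(I_F\otimes P)b(\fw)^*$ is a cp matricial kernel that preserves intertwiner spaces, and
\begin{equation}\label{eq:geom}
K=\sum_{n\ge0}B^n,\qquad K(\id-B)=(\id-B)K=\id .
\end{equation}

The next lemma replaces the classical argument that a normalized Pick kernel has no zeros.

\begin{lemma}\label{lem:invert}
Let $T$ be a bounded positive linear map on the self-adjoint part of a von Neumann algebra, or on the self-adjoint part of its predual. Suppose that
\begin{equation}\label{eq:star}
Tx\ge0\quad\Longrightarrow\quad Tx\ge x .
\end{equation}
Then $T$ is invertible and $\id-T^{-1}$ is positive.
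\end{lemma}

\begin{proof}
Note that $Tx\ge x$ for $x\ge0$. Define
\[
N(y)=\inf\{\|x\|: x\ge0,\ -Tx\le y\le Tx\}.
\]
Taking $x=y_++y_-$ gives $N(y)\le\|y\|$. In both spaces $-v\le y\le v$ implies $\|y\|\le\|v\|$, so $\|y\|\le\|T\|N(y)$. Thus $N$ is an equivalent norm.

Suppose $x\ge0$ and $-Tx\le Tv\le Tx$. Applying \eqref{eq:star} to $x\pm v$ gives $\mp(Tv-v)\le Tx-x\le Tx$. Therefore $N(Tv-v)\le N(Tv)$, and so $N(v)\le2N(Tv)$. For $t\ge0$ we obtain
\[
N(Tv+tv)\ge(1+t)N(Tv)-tN(Tv-v)\ge N(Tv)\ge\tfrac12N(v).
\]
So if $t\ge0$ and $T+t$ is invertible, its inverse has $N$-norm at most $2$, and $T+s$ is invertible for $|s-t|<1/2$. Since $T+t$ is invertible for large $t$, $T$ is invertible. Finally, if $y=Tx\ge0$, then $y-T^{-1}y=Tx-x\ge0$.
\end{proof}

\begin{proposition}\label{prop:pullback}
For a cp matricial kernel $K$ on a matricial family $\cU$, the following are equivalent.
\begin{enumerate}
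\item[(a)] $K$ is a Szeg\"o pullback.
\item[(b)] $K$ preserves intertwiner spaces and, for each $\fz\in\cU$, either $K(\fz,\fz)$ or its preadjoint satisfies \eqref{eq:star}.
\item[(c)] $K$ preserves intertwiner spaces, each $K(\fz,\fw)$ is invertible on $\cI(\sigma_\fw,\sigma_\fz)$, and $\id-K^{-1}$ is a cp kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) holds, then $K-\id=BK$ by \eqref{eq:geom}, which gives (b).

Assume (b). By Lemma \ref{lem:invert}, each $K(\fz,\fz)$ is invertible and $\id-K(\fz,\fz)^{-1}$ is positive. The inverse is ultraweakly continuous, being the adjoint of the inverse of the preadjoint. The map $K(\fz\oplus\fw,\fz\oplus\fw)$ acts entrywise, so its corner $K(\fz,\fw)$ is invertible. The inverse of a matricial kernel is matricial, and (c) follows.

Assume (c). Put $B=\id-K^{-1}$ and represent it by $F$ and $b$ as in Theorem \ref{thm:kolm}(3). Then
\[
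B^n(\fz,\fw)(P)=b(\fz)^{(n)}(I_{F^{\otimes n}}\otimes P)b(\fw)^{(n)*}.
\]
Fix $\fz$ and put $Q=K(\fz,\fz)(I)$. Then $Q=I+B(\fz,\fz)(Q)\ge I$, so $B(\fz,\fz)(Q)\le rQ$ with $r=1-\|Q\|^{-1}<1$. Hence
\[
b(\fz)^{(n)}b(\fz)^{(n)*}=B(\fz,\fz)^n(I)\le B(\fz,\fz)^n(Q)\le r^nQ .
\]
So $b(\fz)\in\widetilde\bD(F)$, and $K=(\id-B)^{-1}=\sum_nB^n$.
\end{proof}

For the disc of $F$ and finitely many points over a faithful representation, the next theorem is essentially \cite[Theorem 5.3]{MS04}. We need it for arbitrary sets and for $\widetilde\bD(F)$, so we give a proof. The method is the familiar lurking isometry argument; compare \cite{MS08,BMV2}.

\begin{theorem}\label{thm:suff}
Every Szeg\"o pullback has the tangential Pick property.
\end{theorem}

\begin{proof}
Let $K$ and $B$ be as in \eqref{eq:geom}. By Theorem \ref{thm:kolm}, $B=[\beta_0]$ for a matricial function $\beta_0(\fz):\cG\otimes H_\fz\to H_\fz$ on $\cU$. Let $\Omega$, $a$ and $c$ be as in Definition \ref{def:pick}(1), and write $[a]K-[c]K=[h]$ on $\Omega$, where $h(\fz):\cX\otimes H_\fz\to\cK_\fz$. Put $\beta=I_\cX\otimes\beta_0$, so that $[h]B=[h\beta]$. Multiplying on the right by $\id-B$ gives
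\[
[h\beta]+[a]=[h]+[c]\quad\text{on }\Omega .
\]
By Lemma \ref{lem:douglas} there is a contraction
\[
W=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{pmatrix}\in B\big(\cX\oplus\cY',(\cX\otimes\cG)\oplus\cY\big)\wot M
\]
such that, with the argument $\fz$ suppressed,
\begin{equation}\label{eq:lurk}
h=h\beta W_{11}+aW_{21},\qquad c=h\beta W_{12}+aW_{22}\quad\text{on }\Omega .
\end{equation}

Let $\fz\in\cU$ and $T=\beta(\fz)(W_{11})_\fz$. For $Q\ge0$ in $\sigma_\fz(M)'$, the contraction $(W_{11})_\fz$ intertwines the operators $I\otimes Q^{1/2}$. Hence $T(I\otimes Q)T^*\le I\otimes B(\fz,\fz)(Q)$. By induction, $T^nT^{*n}\le I\otimes B(\fz,\fz)^n(I)$, so $T$ has spectral radius less than $1$. We may therefore define matricial functions on $\cU$ by
\[
g=W_{21}(I-\beta W_{11})^{-1},\qquad S=W_{22}+g\beta W_{12}.
\]
By \eqref{eq:lurk}, $h=ag$ and $c=aS$ on $\Omega$.

On all of $\cU$ we have the identity of rows $(g\beta,\ I)W=(g,\ S)$. Hence
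\[
R:=[g]B+[I_\cY]-[g]-[S]=\big[(g\beta,\ I)(I-WW^*)^{1/2}\big]
\]
is cp. Multiplying on the right by $K$ gives $[I_\cY]K-[S]K=[g]+RK$, which is cp.
\end{proof}

\section{The kernels with the complete Pick property}\label{sec:main}

In this section $\cU$ is a matricial family that contains the origin, and $K$ is a normalized cp matricial kernel on $\cU$.

\subsection{Consequences of normalization}

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item $\id\le K$.
\item If $S$ is a contractive multiplier, $\fz\in\cU$, and $\ell=K(\fz,\fz)-\id$, then
\[
S(\fz)(I\otimes\ell(P))S(\fz)^*\le I\otimes\ell(P),\qquad 0\le P\in\sigma_\fz(M)'.
\]
\item If $K$ is a complete Pick kernel, then $K$ preserves intertwiner spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fz\in\cU(\sigma)$ and $0\le P\in\sigma(M)'$. At the point $\fz\oplus0_\sigma$, the kernel $K$ sends $\left(\begin{smallmatrix}P&P\\P&P\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}\ell(P)+P&P\\P&P\end{smallmatrix}\right)$. The quadratic form of the ampliation of this matrix at $y\oplus y'$ is
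\[
\langle y,(I\otimes\ell(P))y\rangle+\|(I\otimes P^{1/2})(y+y')\|^2 .
\]
Taking $y'=-y$ proves (1). If $S$ is a contractive multiplier, the value of the form at $y\oplus-y$ dominates its value at $S(\fz)^*y\oplus-S(0_\sigma)^*y$. This proves (2).

For (3), let $u\in M$ be unitary. The function $c(\fz)=\sigma_\fz(u)$ is matricial, and $K-[c]K$ vanishes at $(0_\rho,0_\rho)$. So there is a contractive multiplier $S$ with $S(0_\rho)=\rho(u)$. The cp kernel $K-[S]K$ vanishes at $(0_\rho,0_\rho)$, and hence, by Theorem \ref{thm:kolm}(1), at every $(\fz,0_\rho)$. This says that
\[
S(\fz)P=P\rho(u)=\sigma_\fz(u)P,\qquad P\in\cI(\rho,\sigma_\fz).
\]
By \eqref{eq:Vk}, $S(\fz)=\sigma_\fz(u)$. Thus $\sigma_\fz(u)K(\fz,\fz)(P)\sigma_\fz(u)^*\le K(\fz,\fz)(P)$ for all $P\ge0$. The same holds for $u^*$, so equality holds and $K(\fz,\fz)(P)\in\sigma_\fz(M)'$. Direct sums give the statement for $K(\fz,\fw)$.
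\end{proof}

\begin{proposition}\label{prop:tang}
If $K$ has the tangential Pick property, then $K$ is a Szeg\"o pullback.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:norm}(3), $K$ preserves intertwiner spaces. Fix $\fz\in\cU$, and let $\psi$ be a self-adjoint normal functional on $\sigma_\fz(M)'$ with $\psi\circ K(\fz,\fz)\ge0$. There are $y,y'\in\ell^2\otimes H_\fz$ with
\[
\psi(P)=\langle y,(I\otimes P)y\rangle-\langle y',(I\otimes P)y'\rangle .
\]
Take $\Omega=\{\fz\}$, $\cK_\fz=\bC$, $a(\fz)=y^*$ and $c(\fz)=y'^*$. Then $[a]K-[c]K$ is the positive functional $\psi\circ K(\fz,\fz)$, so it is cp. Hence there is a contractive multiplier $S$ with $S(\fz)^*y=y'$. Lemma \ref{lem:norm}(2) gives $\psi\circ K(\fz,\fz)\ge\psi$. So the preadjoint of $K(\fz,\fz)$ satisfies \eqref{eq:star}, and Proposition \ref{prop:pullback} applies.
\end{proof}

\subsection{Triangular points}

\begin{definition}\label{def:tri}
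A point $\fw\in\cU$ is \emph{scalar} for $K$ if $K(\fw,\fw)=\kappa\,\id$ for a number $\kappa>0$.

The \emph{triangular} points form the smallest subset of $\cU$ that contains the scalar points and has the following property. Suppose that $\fz,\fz',\fz''\in\cU$, that $\fz'$ is triangular and that $\fz''$ is scalar. Suppose also that an isometry $\iota$ intertwines $\fz'$ with $\fz$, that a coisometry $\theta$ intertwines $\fz$ with $\fz''$, and that $\iota\iota^*+\theta^*\theta=I$. Then $\fz$ is triangular. We call $\fz'$ a \emph{predecessor} of $\fz$.

We say that $K$ is \emph{determined by its triangular points} if $0$ is the only cp matricial kernel $D\le K$ on $\cU$ such that $D(\fz,\fz)=0$ for every triangular $\fz$.
\end{definition}

In the situation of the definition, $\fz=\left(\begin{smallmatrix}\fz'&*\\0&\fz''\end{smallmatrix}\right)$. The points $0_\sigma$ are scalar, and so is every point on a one dimensional space.

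The next proposition shows that the condition is mild. For $\fz$ over $\sigma$ and $T\in M_n(\bC)$, we write $\fz\otimes T$ for the evident point over $\sigma\otimes I_n$. A \emph{homogeneous subvariety} of $\bD$ is the common zero set of a family of functions $\fz\mapsto\fz^{(k)}L_\xi$, where $k\geq1$, $\xi\in E^{\otimes k}$ and $L_\xi y=\xi\otimes y$.

\begin{proposition}\label{prop:det}
In each of the following cases, $K$ is determined by its triangular points.
\begin{enumerate}
\item For each $\fz\in\cU$ there is $t>1$ such that the points $\fz\otimes T$, with $T$ a square matrix of norm at most $t$, lie in $\cU$, and $\|K(\fz\otimes T,\fz\otimes T)(I)\|$ is bounded independently of $T$.
\item $\cU$ is $\bD$ or a homogeneous subvariety of $\bD$, and $K$ is any normalized cp matricial kernel.
\item $M=\bC$, $E=\bC^d$, $\cU$ consists of matrix points, each level $\cU\cap M_n(\bC)^d$ is open and connected, and $K(\fz,\fz)(I)$ is locally bounded on each level.
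\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\le K$ be as in Definition \ref{def:tri}, and write $D=[g]$ with $g$ matricial. Then $g$ vanishes at the triangular points, and $\|g(\fw)\|^2\le\|K(\fw,\fw)(I)\|$ for all $\fw$. We must show that $g=0$.

Let $J_n$ be the nilpotent shift on $\bC^n$, with basis $e_0,\dots,e_{n-1}$. If $\fz\otimes sJ_k\in\cU$ for all $k\le n$, then $\fz\otimes sJ_n$ is triangular. Indeed, $\fz\otimes sJ_1$ is a zero point, and $\fz\otimes sJ_k$ has the predecessor $\fz\otimes sJ_{k-1}$, with quotient $0_{\sigma_\fz}$.

(1) Fix $\fz$ and $t$, let $C$ bound the norms $\|g(\fz\otimes T)\|$, and put $\lambda=1/t$ and $\mu=(1-\lambda^2)^{1/2}$. Define $T$ on $\bC^{n+1}$ by
\[
Te_k=e_{k+1}\ \ (k<n-1),\qquad Te_{n-1}=\mu e_n,\qquad Te_n=\lambda e_n .
\]
The nonzero rows of $T$ are orthonormal, so $\|T\|\le1$ and $\fw=\fz\otimes tT\in\cU$. The projection onto the first $n$ coordinates intertwines $\fw$ with $\fz\otimes tJ_n$, where $g$ vanishes. So the range of $g(\fw)$ lies in $H_\fz\otimes e_n$.

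Define a functional $x$ by $x(e_k)=\lambda^k$ for $k<n$ and $x(e_n)=\lambda^n/\mu$. Then $xT=\lambda x$, so $I\otimes x$ intertwines $\fw$ with $\fz$. Since $x(e_0)=1$,
\[
g(\fz)\xi=(I\otimes x)g(\fw)(\xi\otimes e_0)
\]
for every $\xi$ in the domain of $g(\fz)$. Hence $\|g(\fz)\|\le C\lambda^n/\mu$ for every $n$, and $g(\fz)=0$.

(2) Choose $t>1$ with $t\|\fz\|<1$. For any sequence of matrices $T_k$ of norm at most $t$, the points $\fz\otimes T_k$ and their direct sum $\fw$ lie in $\cU$. Since $K$ is matricial, $\|K(\fz\otimes T_k,\fz\otimes T_k)(I)\|\le\|K(\fw,\fw)(I)\|$ for all $k$. So the bound required in (1) holds.

(3) Each component $f(\fz)=g(\fz)(e\otimes I)$ of $g$ is a locally bounded nc function, and such a function is holomorphic on each level \cite[Chapter 7]{KVV}. For $\fz\in M_n(\bC)^d$ and small $\lambda$, write $f(\lambda\fz)=\sum_k\lambda^kf_k(\fz)$. Fix $m$. For small $T\in M_m(\bC)$ we have
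\[
f(\fz\otimes T)=\sum_kf_k(\fz)\otimes T^k .
\]
This holds for diagonalizable $T$ because $f$ is matricial, and then for all small $T$ by continuity. Taking $T=sJ_m$ with small $s\neq0$ gives $f_k(\fz)=0$ for $k<m$. As $m$ and $\fz$ are arbitrary, $f$ vanishes near the origin of each level, and hence everywhere.
\end{proof}

\subsection{The characterization}
When $K$ preserves intertwiner spaces, let $\fB$ be the set of cp matricial kernels $B$ on $\cU$ with $BK\le K$. Members of $\fB$ are not required to preserve intertwiner spaces. We give $\fB$ the topology of ultraweak convergence of each $B(\fz,\fw)(P)$.

\begin{lemma}\label{lem:ext}
Suppose that $K$ is a complete Pick kernel.
\begin{enumerate}
\item $\fB$ is compact.
\item Let $B$ be a cp matricial kernel on $\cU$, and let $\Omega\subseteq\cU$ be a finite set on which $BK\le K$. Then some $B'\in\fB$ agrees with $B$ on $\Omega\times\Omega$.
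\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:norm}(1), $B\le BK\le K$ for $B\in\fB$. So $\|B(\fz,\fw)\|\le\|K(\fz\oplus\fw,\fz\oplus\fw)(I)\|$. By Tychonoff's theorem, every net in $\fB$ has a subnet that converges to a family of bounded linear maps. The intertwining relations and the inequalities pass to the limit. A positive map dominated by a normal one is normal, so the limit is ultraweakly continuous at each $(\fz,\fz)$. Taking corners, it is so at each $(\fz,\fw)$.

(2) Write $B=[b]$, with $b(\fz):\cG\otimes H_\fz\to H_\fz$ matricial and $\cG\ne0$. For a nonzero finite dimensional subspace $\cE\subseteq\cG$, let $b_\cE(\fz)$ be the restriction of $b(\fz)$ to $\cE\otimes H_\fz$. Choose a unit vector $e\in\cE$ and put $c(\fz)\xi=e\otimes b_\cE(\fz)\xi$. Then $c$ is matricial on $\cU$. Since $[b_\cE]\le B$, the kernel
\[
[I_\cE]K-[c]K=(I-ee^*)\otimes K+ee^*\otimes(K-[b_\cE]K)
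\]
is cp on $\Omega$. So there is a contractive multiplier $S$ with $S=c$ on $\Omega$. The kernel $B_\cE=[(e^*\otimes I)S]$ lies in $\fB$ and agrees with $[b_\cE]$ on $\Omega\times\Omega$. Let $B'$ be a cluster point of the net $(B_\cE)$ as $\cE$ increases.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cU$ be a matricial family that contains the origin, and let $K$ be a normalized cp matricial kernel on $\cU$. The following are equivalent.
\begin{enumerate}
\item $K$ has the tangential Pick property.
\item $K$ preserves intertwiner spaces, each $K(\fz,\fw)$ is invertible, and $\id-K^{-1}$ is a cp kernel.
\item There are a $W^*$-correspondence $F$ over $M$ and a matricial map $b:\cU\to\widetilde\bD(F)$, vanishing at the origin, such that $K(\fz,\fw)=\bK_F(b(\fz),b(\fw))$.
\end{enumerate}
These conditions imply
\begin{enumerate}
\item[(4)] $K$ is a complete Pick kernel.
\end{enumerate}
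If $K$ is determined by its triangular points, then all four conditions are equivalent. In particular, they are equivalent for every normalized cp matricial kernel on $\bD$ or on a homogeneous subvariety of $\bD$.
\end{theorem}

\begin{proof}
The equivalence of (1), (2) and (3) follows from Propositions \ref{prop:pullback} and \ref{prop:tang} and Theorem \ref{thm:suff}. The map $b$ vanishes at the origin because $K(0_\sigma,0_\sigma)=\id$. Clearly (1) implies (4). In view of Proposition \ref{prop:det}, it remains to prove (2) when $K$ satisfies (4) and is determined by its triangular points. By Lemma \ref{lem:norm}(3), $K$ then preserves intertwiner spaces.

Let $\fB_0=\{B\in\fB:B(0_\rho,0_\rho)=0\}$. This set is compact and contains $0$. For $B\in\fB_0$ put
\[
D_B=K-BK-\id .
\]
Write $B=[\beta]$ with $\beta$ matricial, so that $\beta(0_\rho)=0$. Every $A\in\cI(\sigma,\rho)$ intertwines $0_\sigma$ with $0_\rho$, so $A\beta(0_\sigma)=0$. Hence $\beta(0_\sigma)=0$ for every $0_\sigma\in\cU$. It follows that the cp matricial kernel $K-BK$ is normalized. Applying Lemma \ref{lem:norm}(1) to it, we get
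\begin{equation}\label{eq:DB}
0\le D_B\le K .
\end{equation}

\smallskip
\noindent\underline{Claim:} For every finite set $\Omega$ of triangular points there is $B\in\fB_0$ with $D_B(\fz,\fz)=0$ for all $\fz\in\Omega$.

\smallskip
\noindent\underline{Proof of the claim:} After enlarging $\Omega$, we may list it so that the first point is $0_\rho$ and every later point either is scalar or has a predecessor earlier in the list. For the first point take $B=0$. Suppose that $B\in\fB_0$ works for an initial segment $\Omega'$, and let $\fz$ be the next point. By \eqref{eq:DB} and Theorem \ref{thm:kolm}, $D_B=[g]$ for a matricial function $g$, and $g=0$ on $\Omega'$.

Suppose $\fz$ has a predecessor $\fz'\in\Omega'$. Let $\iota$, $\theta$ and $\fz''$ be as in Definition \ref{def:tri}, with $K(\fz'',\fz'')=\kappa\,\id$. Then $g(\fz)(I\otimes\iota)=\iota g(\fz')=0$, so
\[
g(\fz)=g(\fz)(I\otimes\theta^*\theta).
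\]
Moreover, for $P\in\sigma_\fz(M)'$,
\[
\theta K(\fz,\fz)(P)\theta^*=K(\fz'',\fz'')(\theta P\theta^*)=\kappa\,\theta P\theta^* .
\]
If $\fz$ is scalar, both formulas hold with $\theta=I$ and $\fz''=\fz$. In either case they give $(D_BK)(\fz,\fz)=\kappa D_B(\fz,\fz)$. At a pair with one entry in $\Omega'$, both $D_BK$ and $D_B$ vanish. Thus $D_BK=\kappa D_B$ on $\Omega'\cup\{\fz\}$.

Consequently the cp matricial kernel $B_1=B+\kappa^{-1}D_B$ satisfies
\[
K-B_1K=\id+D_B-\kappa^{-1}D_BK=\id\quad\text{on }\Omega'\cup\{\fz\}.
\]
By Lemma \ref{lem:ext}(2), some $B_2\in\fB$ agrees with $B_1$ on this set. Since $B_1(0_\rho,0_\rho)=0$, we have $B_2\in\fB_0$. Also $D_{B_2}$ vanishes on $\Omega'\cup\{\fz\}$. This proves the claim.

\smallskip
The sets $\{B\in\fB_0:D_B(\fz,\fz)=0\}$, with $\fz$ triangular, are closed. By the claim they have the finite intersection property, so some $B$ lies in all of them. Since $K$ is determined by its triangular points, \eqref{eq:DB} forces $D_B=0$. That is, $K-\id=BK$ on $\cU$. So each $K(\fz,\fz)$ satisfies \eqref{eq:star}, and Proposition \ref{prop:pullback} yields (2).
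\end{proof}

\begin{remark}
The classical theorem is a special case. Let $k$ be a normalized kernel on a set $Y$, which we may take to be finite, and identify $Y$ with a subset of $\bC$ so that the base point is $0$. Let $M=E=\bC$, let $\cU$ consist of the diagonal matrices with entries in $Y$, and put
\[
K\Big(\bigoplus_iy_i,\bigoplus_jy_j'\Big)(P)=[k(y_i,y_j')P_{ij}].
\]
Every point of $\cU$ is triangular, and condition (2) says that $k$ has no zeros and that $1-1/k$ is positive.
\end{remark}

\section{Example: Weighted kernels}\label{sec:weights}

Let $R_0=I$. For $k\ge1$, let $R_k$ be a positive operator on $E^{\otimes k}$ that commutes with the left action of $M$, and assume $\limsup_k\|R_k^2\|^{1/k}\le1$. As in \cite[Section 6]{BMS},
\begin{equation}\label{eq:KR}
K_R(\fz,\fw)(P)=\sum_{k\ge0}\fz^{(k)}(R_k^2\otimes P)\fw^{(k)*}
\end{equation}
is a normalized cp matricial kernel on $\bD$ that preserves intertwiner spaces. Define self-adjoint operators $X_k$ recursively by
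\begin{equation}\label{eq:RX}
\sum_{l=1}^kX_l\otimes R_{k-l}^2=R_k^2,\qquad k\ge1 .
\end{equation}
Positivity of the $X_k$ is a standing hypothesis in \cite{MS16}, in \cite{G} and in \cite[Section 5]{BMS}. We show that the complete Pick property forces it. In this section we assume that $E\otimes_\sigma H_\sigma$ is separable for all $\sigma\in\widehat M$, so that the Fock representations belong to $\widehat M$.

\begin{theorem}\label{thm:weights}
$K_R$ is a complete Pick kernel on $\bD$ if and only if $X_k\ge0$ for all $k$.
\end{theorem}

\begin{proof}
Wherever the series converges absolutely, put
\begin{equation}\label{eq:BX}
B_X(\fz,\fw)(P)=\sum_{k\ge1}\fz^{(k)}(X_k\otimes P)\fw^{(k)*}.
\end{equation}
Since $\fz^{(l+m)}=\fz^{(l)}(I\otimes\fz^{(m)})$, equation \eqref{eq:RX} gives $K_R-\id=B_XK_R$ at such pairs.

If all $X_k\ge0$, then $X_k\le R_k^2$ by \eqref{eq:RX}. So \eqref{eq:BX} converges absolutely on $\bD$ and is cp. Then each $K_R(\fz,\fz)$ satisfies \eqref{eq:star}, and Proposition \ref{prop:pullback} and Theorem \ref{thm:suff} apply.

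Conversely, suppose $K_R$ is a complete Pick kernel. By Theorem \ref{thm:main}, $\id-K_R^{-1}$ is cp. Fix $k$, and let $M$ act on $H=\bigoplus_{j=0}^kE^{\otimes j}\otimes_\rho H_\rho$ through the induced representations. Let $2\fz:E\otimes H\to H$ identify $E\otimes(E^{\otimes j}\otimes H_\rho)$ with the summand of index $j+1$ for $j<k$, and let it vanish for $j=k$. Then $\fz\in\bD$ and $\fz^{(k+1)}=0$. So $B_X(\fz,\fz)$ is a finite sum, and it equals $\id-K_R(\fz,\fz)^{-1}$. If $P$ is the projection onto the summand of index $0$, then
\[
0\le B_X(\fz,\fz)(P)=0\oplus\bigoplus_{j=1}^k4^{-j}X_j\otimes I_{H_\rho}.
\]
Since $\rho$ is faithful, $X_k\ge0$.
\end{proof}

\section{Example: A complete Pick kernel that is not a pullback}\label{sec:example}

Take $M=\bC$ and $E=\bC^3$, so that points are triples $\fz=(\fz_1,\fz_2,\fz_3)$ of operators and $\bD$ is the row ball. Let $e_{ij}$ be the matrix units of $M_3(\bC)$, and put
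\[
Z=\tfrac12(e_{23},e_{32},e_{12})\in\bD,\qquad
\cA=\left\{\begin{pmatrix}*&*&*\\0&*&*\\0&*&*\end{pmatrix}\right\}.
\]
The entries of $Z$ generate $\cA$ as a unital algebra. Let $\cV$ be the algebraic variety of all $\fz\in\bD$ that satisfy every polynomial relation satisfied by $Z$. The character $a\mapsto a_{11}$ of $\cA$ annihilates the $Z_i$, so $\cV$ contains the origin.

Each $\fz\in\cV$ determines a unital homomorphism $\pi_\fz$ of $\cA$ with $\pi_\fz(Z_i)=\fz_i$. We regard $a\in\cA$ as the matricial function $\fz\mapsto\pi_\fz(a)$, so that $[a][a']=[aa']$. Put $B=\frac14([e_{23}]+[e_{32}])$ and
\begin{align*}
K_0&=\sum_{n\ge0}B^n=[1]+\tfrac4{15}([e_{23}]+[e_{32}])+\tfrac1{15}([e_{22}]+[e_{33}]),\\
Y&=[e_{12}]+\tfrac18[e_{13}],\qquad K=K_0+Y .
\end{align*}
Then $K$ is a normalized cp matricial kernel on $\cV$. The kernel $K_0$ is a Szeg\"o pullback, through $b(\fz)=(\fz_1,\fz_2)$.

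\begin{theorem}\label{thm:example}
$K$ is a complete Pick kernel. In fact, if $\dim\cE<\infty$, $\Omega\subseteq\cV$ is arbitrary, and $c$ is any function with $c(\fz)\in B(\cE\otimes H_\fz)$ and $[c]K\le[I_\cE]K$ on $\Omega$, then $c$ extends to a contractive multiplier. However, $K$ is not a Szeg\"o pullback. The same statements hold on the set of matrix points of $\cV$.
\end{theorem}

\begin{proof}
We have $BY=0$ and $Y(\id-B)Y=0$. Hence $(\id-B)K=\id+Y$ and $Y(\id-B)K=Y$. So $\id-B-Y(\id-B)$ is a left inverse of $K$. At $(Z,Z)$, where the dimension is finite, it is the inverse. There
\[
\id-K^{-1}=B+Y(\id-B)=\tfrac14([e_{23}]+[e_{32}])+\tfrac{31}{32}[e_{12}]-\tfrac18[e_{13}].
\]
This map sends $e_{33}$ to $\frac14e_{22}-\frac18e_{11}$, which is not positive. By Proposition \ref{prop:pullback}, $K$ is not a Szeg\"o pullback.

Now let $\Omega$ and $c$ be as in the statement. We have $K=[k]$ for a row $k$ of seven elements of $\cA$, and $[c]\le[c]K\le[I_\cE\otimes k]$ on $\Omega$. By Lemma \ref{lem:douglas}, $c$ is the restriction to $\Omega$ of an element $\phi\in B(\cE)\otimes\cA$. The same argument shows that the contractive multipliers of $K_0$ with coefficient space $\cE$ lie in $B(\cE)\otimes\cA_0$, where $\cA_0=\operatorname{span}\{1,e_{22},e_{23},e_{32},e_{33}\}$.

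\smallskip
\noindent\underline{Case 1:} $\fz_3=0$ for all $\fz\in\Omega$. Then $e_{12}$ and $e_{13}=e_{12}e_{23}$ vanish on $\Omega$, so $K=K_0$ there. By Theorem \ref{thm:suff}, $c$ extends to a contractive multiplier $S\in B(\cE)\otimes\cA_0$ of $K_0$. Its value $S_0\in B(\cE)$ at the origin is a contraction, and $S(I\otimes e_{1j})=S_0\otimes e_{1j}$ for $j=2,3$. Therefore
\[
[I_\cE]K-[S]K=\big([I_\cE]K_0-[S]K_0\big)+(I-S_0S_0^*)\otimes Y,
\]
which is cp.

\smallskip
\noindent\underline{Case 2:} $\fz_3\ne0$ for some $\fz\in\Omega$. A nonzero ideal of $\cA$ contains some matrix unit $e_{ij}$, and hence contains $e_{12}=e_{1i}e_{ij}e_{j2}$. So $\pi_\fz$ is injective. Let $a_1,\dots,a_7$ be a basis of $\cA$. On all of $\cV$, the kernel $\Pi=[I_\cE]K-[\phi]K$ has the form
\[
\Pi(\fw,\fw')(P)=\sum_{s,t}T_{st}\otimes\pi_\fw(a_s)P\pi_{\fw'}(a_t)^*
\]
for a fixed matrix $T=[T_{st}]\in M_7(B(\cE))$.

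The operators $\pi_\fz(a_s)$ are linearly independent. So there are $m$ and $\xi\in H_\fz\otimes\bC^m$ for which the vectors $\xi_s=(\pi_\fz(a_s)\otimes I_m)\xi$ are linearly independent. Apply the complete positivity of $\Pi$ at $\fz$ to $P=\xi\xi^*$. This gives $\sum_{s,t}T_{st}\otimes\xi_s\xi_t^*\ge0$, and so $T\ge0$. Hence $\Pi$ is cp on $\cV$, and $\phi$ is the required multiplier.

\smallskip
The whole argument applies without change to the matrix points of $\cV$.
\end{proof}

By Theorem \ref{thm:main}, $K$ does not have the tangential Pick property, and by Remark \ref{rem:normalize} no rescaling of $K$ has it. So the two Pick properties differ on noncommutative varieties, although they coincide for normalized commutative kernels.

\section{Application to subvarieties}\label{sec:app}

Let $X_k\ge0$, $k\ge1$, be operators on $E^{\otimes k}$ that commute with the left action. The weighted disc of \cite{MS16} is
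\[
\bD_X=\Big\{\fz:\Big\|\sum_{k\ge1}\fz^{(k)}(X_k\otimes I)\fz^{(k)*}\Big\|<1\Big\},
\]
where the series is summed ultraweakly. Let $F=\bigoplus_{k\ge1}E^{\otimes k}$, and let $b(\fz)$ be the row with entries $\fz^{(k)}(X_k^{1/2}\otimes I)$. Then $b$ is a matricial map of $\bD_X$ into the disc of $F$. Let $K$ be the resulting Szeg\"o pullback. Its kernel $B$ in \eqref{eq:geom} is given by \eqref{eq:BX}, summed ultraweakly. Collecting terms in $\sum_nB^n$ shows that $K$ is the kernel \eqref{eq:KR}, with $R$ determined by \eqref{eq:RX}. This is the kernel of \cite[Section 5]{BMS}.

Call a matricial family $\cV\subseteq\bD_X$ \emph{similarity invariant} if it contains $C^{-1}\fz(I_E\otimes C)$ whenever $\fz\in\cV$, $C\in\sigma_\fz(M)'$ is invertible, and that point lies in $\bD_X$. The common zero set of any collection of matricial functions on $\bD_X$ is similarity invariant.

\begin{theorem}\label{thm:ext}
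Let $\cV\subseteq\bD_X$ be a similarity invariant matricial family, and let $f$ be a matricial function on $\cV$ with $f(\fz)\in B(\cY'\otimes H_\fz,\cY\otimes H_\fz)$. The following are equivalent.
\begin{enumerate}
\item $\|f(\fz)\|\le1$ for all $\fz\in\cV$.
\item $f$ is a contractive multiplier of the restriction of $K$ to $\cV$.
\item $f$ extends to a contractive multiplier of $K$ on $\bD_X$.
\end{enumerate}
Hence the algebra of bounded matricial functions on $\cV$, the multiplier algebra of $K|_\cV$, and the quotient of the multiplier algebra of $K$ by the ideal of functions vanishing on $\cV$ are completely isometrically isomorphic.
\end{theorem}

\begin{proof}
Assume (1). Let $\fz\in\cV$, and let $P\in\sigma_\fz(M)'$ be positive and invertible. Put $Q=K(\fz,\fz)(P)\ge P$, $C=Q^{1/2}$ and $\fw=C^{-1}\fz(I_E\otimes C)$. Then $\fw^{(k)}=C^{-1}\fz^{(k)}(I\otimes C)$, so
\[
\sum_{k\ge1}\fw^{(k)}(X_k\otimes I)\fw^{(k)*}=C^{-1}B(\fz,\fz)(Q)C^{-1}=I-C^{-1}PC^{-1}.
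\]
This positive operator has norm less than $1$. So $\fw\in\bD_X$, and therefore $\fw\in\cV$. Since $C$ intertwines $\fw$ with $\fz$,
\[
f(\fz)(I\otimes Q)f(\fz)^*=(I\otimes C)f(\fw)f(\fw)^*(I\otimes C)\le I\otimes Q .
\]
By continuity, the matricial kernel $[I_\cY]K-[f]K$ is positive at $(\fz,\fz)$ on every $P\ge0$. As $\cV$ is closed under direct sums, (2) holds.

Theorem \ref{thm:suff} shows that (2) implies (3).

Finally, let $S$ be a contractive multiplier and let $\fz\in\bD_X$. The operator $P=I-B(\fz,\fz)(I)$ is positive and $K(\fz,\fz)(P)=I$, so $S(\fz)S(\fz)^*\le I$. Thus (3) implies (1). The last assertion follows by taking $\cY=\cY'=\bC^n$.
\end{proof}

\begin{remark}
For matrix points and $M=\bC$, extension theorems of this kind are in \cite{BMV2} and \cite{SSS}. The similarity used above is the familiar one obtained from a Stein equation; compare \cite[Section 5]{BMV2}. In the present setting, \cite[Theorem 5.13]{BMS} treats $\cV=\bD_X$, and \cite[Theorems 8.3 and 8.5]{BMS} concern varieties in the unweighted disc, with $f$ assumed to be holomorphic in the second of these. Theorem \ref{thm:ext} allows weights, operator values and families that are not varieties, and it assumes no continuity of $f$. The proof of \cite[Theorem 8.5]{BMS} evaluates $f$ at scalar multiples of a model point, which need not lie in $\cV$ when $\cV$ is not homogeneous. The proof above avoids that step.
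\end{remark}

\end{document}
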